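\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Q}{{\cal Q}}
\begin{document}

\begin{center}
{\Large Vector Mesons and the Chiral Transition:\\[2mm] Mixing Theorems up to $T_c$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spectral change of vector mesons near the chiral transition is usually estimated from three QCD sum rules, with model condensates and an ansatz for the spectral function. Here its singular part is derived without either. Firstly, causality shows that the spectral function, smeared with any fixed resolution, is the thermal average of an operator of finite size. Secondly, the low $T$ theorem of vector--axial mixing is given a counterpart at every $0<T<T_c$: the leading quark mass dependence is pure mixing, with coefficient $-Tm_\pi/(2\pi f_s^2)$. Thirdly, if the transition is in the $O(4)$ class, the difference of the vector and axial spectral functions tends to a fixed function of frequency times $(T_c-T)^{0.887}$. This is faster than both $\av{\bar qq}^2$ and $f_s^2$. As a result, factorization fails, the usual dropping-mass laws fail at finite pole strength, and the first Weinberg sum rule collapses onto zero frequency. The universal function describing the collapse is calculated to first order in $4-d$.
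\end{abstract}

\section*{Contents}
\noindent
1. Introduction\\
2. Sum rules without the operator product expansion\\
3. Mixing theorem below $T_c$\\
4. Approaching $T_c$ -- critical regime --\\
5. Dynamical critical phenomena in $4-\epsilon$ dimensions\\
6. Finite momentum and finite density\\
7. Concluding remarks

\section{Introduction}

When chiral symmetry is restored, the vector and axial-vector spectral functions must become equal. The vector one is seen in lepton pairs, so the way in which they merge is a dynamical critical phenomenon open to experiment.

Hatsuda's review \cite{H} treats this problem with three energy weighted sum rules, derived in \cite{HKL}. In the pion-dominated Yukawa regime the answer is exact: at $O(T^2)$ the two channels mix and the masses stay put \cite{DEI}. In the resonance-dominated Hagedorn regime, the review has to assume a pole plus a continuum, and either a constant four-quark condensate or one proportional to $(1-T^2/T_c^2)^{1/2}$.

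Much has been added since. The Weinberg sum rules were extended to finite $T$ \cite{KS}, two vector sum rules were made exact \cite{GS}, and the operator product expansion (OPE) was completed through dimension 6 \cite{KGL}. Near $T_c$, however, the sum rule analyses still use estimated condensates and parametrized spectra \cite{HR,Lee,MGH}, and the other calculations use effective models \cite{Jung}. Universality has been applied to the static $\rho$ and $a_1$ correlation lengths \cite{RW} and to transport coefficients \cite{GSTY}. These are zero-frequency quantities. As far as I know, the critical law in the resonance region has not been derived.

Three questions thus remain.

\noindent\ \ \ \ (i) Is there an exact mixing theorem in the Hagedorn regime?

\noindent\ \ \ \ (ii) With what power do the $\rho$ and $a_1$ spectra merge at $T_c$?

\noindent\ \ \ \ (iii) Which part of the vector spectrum becomes soft?

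\noindent
They are answered by Theorems 1, 2 and 3 respectively. These are theorems in the sense of low energy theorems. The first rests on the effective theory of Goldstone bosons. The other two rest on static $O(4)$ universality \cite{PW}, which is stated in section 4.1 and is not proved here.

Several of the ideas have earlier sources. In solids, short-range observables are known to inherit the singularity of the energy or of a secondary order parameter \cite{FL}, and this underlies the spectroscopy of hard phonon modes \cite{BTM}. High-frequency spectral tails have been related to local operators in QCD \cite{CH} and at quantum critical points \cite{Katz}. Causality has been used to constrain thermal correlators in \cite{CM}. The new step is to use causality to carry {\it static} universality over to the whole real-frequency spectrum. No high-frequency expansion, analytic continuation or dynamic scaling hypothesis is needed for this.

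Section 2 sets up the sum rules. Sections 3 and 4 contain the theorems. Section 5 gives an independent real-time check, and section 6 treats finite momentum and density.

\section{Sum rules without the operator product expansion}

\subsection{Smeared spectral functions}

Let $u$ and $d$ have a common mass $m_q$, and let $J^a_i$ be $V_i^a=\bar q\gamma_i\frac{\tau^a}{2}q$ or $A^a_i=\bar q\gamma_i\gamma_5\frac{\tau^a}{2}q$. The spectral function at rest is defined by
\begin{equation}
K_J(t)\equiv\frac i9\sum_{a,i}\int d^3x\,\av{[J_i^a(t,{\bf x}),J_i^a(0)]}_T
=\frac2\pi\int_0^\infty d\omega\,\rho_J(\omega)\sin\omega t .
\label{K}
\end{equation}
Up to the normalization of the current, $\rho_J=\omega^2\,{\rm Im}\Pi^J$ in the notation of \cite{H}.

Take a smooth real function $f(t)$ which vanishes for $|t|>\tau$, and define
\begin{equation}
I_J[f]\equiv\int dt\,f(t)K_J(t)=\frac2\pi\int_0^\infty d\omega\,\rho_J(\omega)\tilde f(\omega),
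\qquad \tilde f(\omega)=\int dt\,f(t)\sin\omega t .
\label{I}
\end{equation}
The second and third sum rules of \cite{H} correspond formally to $f=-\delta'$ and $f=\delta'''$, that is, to $\tau\to0$. Here $\tau$ is arbitrary, and the $I_J[f]$ together determine $\rho_J$.

In particular, choose $f=\frac12 g(t)\sin\omega t$, with $g$ even and $g(0)=1$. Then $I_J[f]$ is the smeared spectral function
\begin{equation}
\bar\rho_J(\omega)=\int_{-\infty}^\infty\frac{d\omega'}{2\pi}\,\hat g(\omega-\omega')\rho_J(\omega'),
\qquad \hat g(\omega)=\int dt\,g(t)e^{i\omega t}.
\label{smear}
\end{equation}
One can take $\hat g\ge0$, with a width of order $1/\tau$. Throughout, the resolution may be as fine as one likes, but it is held fixed when a limit in $T$ or $m_q$ is taken.

\subsection{The smeared spectral function is a condensate}

Let $s(y)$ be a smooth function with small support around the origin and $\int d^4y\,s=1$. Define
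\begin{equation}
X_J[f]=\frac i9\sum_{a,i}\int d^4x\,d^4y\;f(x^0-y^0)\,s(y)\,[J^a_i(x),J^a_i(y)] .
\label{X}
\end{equation}
In any stationary homogeneous state,
\begin{equation}
I_J[f]=\av{X_J[f]}_T .
\label{SR}
\end{equation}
The commutator vanishes unless $|{\bf x}-{\bf y}|\le|x^0-y^0|\le\tau$. Hence $X_J[f]$ is built from smeared currents in a bounded region of spacetime. By causal evolution, it is an observable of the slice $t=0$, located in a ball of radius about $2\tau$. It is hermitian, needs no renormalization and does not depend on the state.

Eq.~(\ref{SR}) is therefore an exact sum rule whose right hand side is a condensate of finite size. Adding $\lambda\int d^3x\,X_J({\bf x})$ to the Hamiltonian is a finite-range perturbation, and $I_J[f]$ is the derivative of the {\it static} free energy density at $\lambda=0$.

\subsection{Chiral decomposition}

Write $V=R+L$ and $A=R-L$, where $L$ and $R$ transform as $(1,0)$ and $(0,1)$ under $SU(2)_L\times SU(2)_R$. Then
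\begin{equation}
X_V=S+D,\qquad X_A=S-D .
\label{SD}
\end{equation}
Here $S$ collects the terms $L^aL^a+R^aR^a$ and is a chiral singlet. The operator $D$ collects $L^aR^a+R^aL^a$ and is the isoscalar member of a $(1,1)$ multiplet. In $O(4)$ language it is the $00$ component of a symmetric traceless tensor.

For $m_q\neq0$ these assignments hold if the mass, which also enters the time evolution in (\ref{X}), is treated as a spurion in the representation $(\frac12,\frac12)$. For the isoscalar currents of the $\omega$ and $\phi$ channels, $X$ is a pure singlet.

\section{Mixing theorem below $T_c$}

\subsection{Statement and derivation}

For $0<T<T_c$ and $m_q=0$, the only massless static modes are the three pions. At long distances their Boltzmann weight is $e^{-S_{\rm eff}}$, with \cite{HL,SS}
\begin{equation}
S_{\rm eff}=\frac{f_s^2}{2T}\int d^3x\,\big[(\nabla n)^2-2m_\pi^2n_0+\cdots\big],
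\qquad n_0^2+\vec n^{\,2}=1 .
\label{NLS}
\end{equation}
Here $f_s(T)$ is the spatial pion decay constant, and $m_\pi(T)\propto\sqrt{m_q}$ is the pion screening mass. All resonances are contained in these parameters. No expansion in $T$ is made.

\medskip\noindent{\bf Theorem 1.} {\it Let $0<T<T_c$, and let $\bar\rho^{\,0}_{V,A}$ be the thermal spectral functions at this $T$ and $m_q=0$. As $m_q\to0$,
\begin{equation}
\bar\rho_{V,A}=(1-\kappa)\,\bar\rho^{\,0}_{V,A}+\kappa\,\bar\rho^{\,0}_{A,V}+O(m_\pi^2),
\qquad \kappa=-\frac{Tm_\pi}{2\pi f_s^2}.
\label{T1}
\end{equation}
The $\omega$ and $\phi$ channels have no term of order $m_\pi$.}

\medskip
To derive this, note that a finite-range perturbation $\lambda X$ changes (\ref{NLS}) by local terms with the chiral transformation law of $X$. Terms with two derivatives or with one power of $m_q$ have averages of order $m_\pi^2$ or smaller. The remaining terms are functions on the sphere $S^3$, where each representation $(j,j)$ occurs exactly once. Thus
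\begin{equation}
S\to c_S,\qquad D\to c_D\,\frac{4n_0^2-1}{3}=c_D\Big(1-\frac43\vec n^{\,2}\Big).
\end{equation}
In dimensional regularization,
\begin{equation}
\av{\vec n^{\,2}}=\frac{3T}{f_s^2}\int\frac{d^3k}{(2\pi)^3}\frac1{k^2+m_\pi^2}+O(m_\pi^2)
=-\frac{3Tm_\pi}{4\pi f_s^2}+O(m_\pi^2),
\end{equation}
since each further loop costs a factor $Tm_\pi/f_s^2$. The constants $c_S$ and $c_D$ are therefore the averages of $S$ and $D$ at $m_q=0$, and
\begin{equation}
\av S=c_S+O(m_\pi^2),\qquad \av D=c_D\,(1-2\kappa)+O(m_\pi^2).
\end{equation}
With (\ref{SR}) and (\ref{SD}), this is (\ref{T1}). The same power counting gives the known $\sqrt{m_q}$ term of the quark condensate \cite{HL}.

\subsection{Comparison with the Yukawa regime}

At low $T$, the mixing parameter of \cite{DEI} for massive pions is
\begin{equation}
\frac2{f_\pi^2}\int\frac{d^3k}{(2\pi)^3}\frac{1}{E_k(e^{E_k/T}-1)}
=\frac{T^2}{6f_\pi^2}-\frac{Tm_\pi}{2\pi f_\pi^2}+\cdots\qquad(m_\pi\ll T).
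\end{equation}
The second term agrees with (\ref{T1}). Theorem 1 shows that this term keeps its form at all $T<T_c$, whatever the order of the transition. It now mixes the full thermal spectral functions, however broad they have become.

The expansion requires $m_\pi\ll f_s^2/T$. This fails close to a second order transition, to which we now turn.

\section{Approaching $T_c$ -- critical regime --}

\subsection{Static universality}

Put $r=(T_c-T)/T_c$, and let $h\propto m_q$ be the reduced symmetry breaking field. We assume that the transition at $m_q=0$ is of second order and in the three-dimensional $O(4)$ class. This is meant in the standard sense \cite{Weg}. For the Hamiltonian and its finite-range perturbations, the free energy density has the form
\begin{equation}
{\cal F}={\cal F}_{\rm reg}+b^{-3}{\cal F}_s\big(\{b^{3-\Delta_i}u_i\}\big)
\label{F}
\end{equation}
for any scale factor $b$. The function ${\cal F}_{\rm reg}$ and the scaling fields $u_i$ are analytic in the couplings and respect chiral symmetry. The field $u_i$ is conjugate to a scaling operator ${\cal O}_i$ of dimension $\Delta_i$.

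Table 1 lists the operators we need. Each is the only relevant scalar operator in its representation \cite{HV}. The numbers follow from the published values $\nu=0.74817(20)$ and $\eta=0.03624(8)$ \cite{Has}, and $3-\Delta_2=1.8145(5)$ \cite{HV}. The leading correction to scaling has the exponent $\theta=0.755(5)$ \cite{Has}.

\begin{center}
Table 1. Scaling operators of the $O(4)$ fixed point.

\smallskip
\begin{tabular}{|c|c|l|}\hline
representation & operator & dimension\\ \hline\hline
$(\frac12,\frac12)$ & $\varphi_A$ & $\Delta_1=(1+\eta)/2=0.5181$\\ \hline
$(1,1)$ & $\varphi_A\varphi_B-\frac14\delta_{AB}\varphi^2$ & $\Delta_2=1.1855$\\ \hline
$(0,0)$ & $\varphi^2$ & $\Delta_0=3-1/\nu=1.6634$\\ \hline
\end{tabular}
\end{center}

Measure the distance from the critical point by $\xi^{-1}=|r|^\nu+h^{1/(3-\Delta_1)}$. Let $\Q(r,h)$ and ${\cal E}(r,h)$ be the leading scaling forms of $\av{{\cal O}_2^{00}}$ and $\av{{\cal O}_0}$. They are universal up to normalizations, and are of order $\xi^{-\Delta_2}$ and $\xi^{-\Delta_0}$. In particular,
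\begin{equation}
\Q(r>0,0)=r^{\beta_2},\qquad \Q(0,h)\propto h^{0.478},\qquad \beta_2\equiv\nu\Delta_2=0.8870(5).
\label{Qlim}
\end{equation}

\subsection{Mixing theorem at $T_c$}

\noindent{\bf Theorem 2.} {\it There are real linear functionals $I_c$, $B$, $E$ and $C$, independent of $T$ and $m_q$, such that for every $f$, as $\xi\to\infty$,
\begin{align}
\tfrac12\big(I_V[f]-I_A[f]\big)&=C[f]\,\Q(r,h)+O(\xi^{-\Delta_2-\theta}),\label{T2a}\\
\tfrac12\big(I_V[f]+I_A[f]\big)&=I_c[f]+B[f]\,r+E[f]\,{\cal E}(r,h)+O(\xi^{-\Delta_0-\theta}).\label{T2b}
\end{align}
The $\omega$ and $\phi$ channels have expansions of the form (\ref{T2b}).}

\medskip
By section 2.2, we may add $\lambda\int d^3x\,X$ to the Hamiltonian, with $X=D$ or $X=S$, and use (\ref{F}). Differentiating at $\lambda=0$ and then choosing $b=\xi$ gives
\begin{equation}
\av X=\partial_\lambda{\cal F}_{\rm reg}+\sum_i(\partial_\lambda u_i)\,\av{{\cal O}_i},
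\qquad \av{{\cal O}_i}=O(\xi^{-\Delta_i}).
\label{sum}
\end{equation}
Each $\av{{\cal O}_i}$ equals its leading scaling form up to $O(\xi^{-\Delta_i-\theta})$. Now expand the coefficients in (\ref{sum}) in powers of $h$.

\noindent\ \ \ \ (i) At order $h^0$, symmetry allows $\partial_\lambda u_i\ne0$ only if ${\cal O}_i$ transforms like $X$. It allows $\partial_\lambda{\cal F}_{\rm reg}\neq0$ only if $X$ is a singlet. Irrelevant operators contribute $O(\xi^{-3})$.

\noindent\ \ \ \ (ii) At order $h$, the spurion changes the chiral spins by one half. There is then no regular term, and the operator has $\Delta_i\ge\Delta_1$. The contribution is $O(h\,\xi^{-\Delta_1})=O(\xi^{-3})$.

\noindent\ \ \ \ (iii) Higher orders are $O(h^2)=O(\xi^{-4.96})$.

\noindent The coefficients in (i) are analytic in $r$, so
\begin{align}
\av D&=\big(C+O(r)\big)\av{{\cal O}^{00}_2}+O(\xi^{-3}),\nonumber\\
\av S&=I_c+Br+O(r^2)+\big(E+O(r)\big)\av{{\cal O}_0}+O(\xi^{-3}).\nonumber
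\end{align}
Finally, $r=O(\xi^{-1/\nu})$, and we have $\theta<1/\nu$ and $\Delta_2+\theta<\Delta_0+\theta<2/\nu<3$. This gives (\ref{T2a}) and (\ref{T2b}). The derivation uses only the finite size and the representation of $X$, so it applies to ordinary local condensates as well.

Since $\Delta_2<1/\nu$, the tensor term is the largest of all. For the spectral functions (\ref{smear}) the result reads
\begin{equation}
\bar\rho_{V,A}(\omega;T,m_q)=\bar\rho_c(\omega)\pm\bar c(\omega)\,\Q(r,h)+O(\xi^{-1/\nu}).
\label{main}
\end{equation}
To leading order, the spectral change is thus a single function of frequency times a universal function of $T$ and $m_q$.

The remainders above are pointwise bounded families of distributions. By the uniform boundedness principle, (\ref{main}) holds uniformly on bounded intervals of $\omega$, together with any number of $\omega$-derivatives.

The shape $\bar c(\omega)$ is not universal. Symmetry does not force it to vanish, and section 5 shows that $C\neq0$ near four dimensions. Should $C[f]$ vanish for some $f$, the approach is only faster. The exclusions in sections 4.4 and 4.5 use only this upper bound.

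\subsection{Masses and widths}

As in \cite{H}, a mass means the position of a peak. Suppose that $\bar\rho_c$ has a maximum at $m_c>0$, with $\bar\rho_c''(m_c)\ne0$. Applying the implicit function theorem to the derivative of (\ref{main}) gives
\begin{equation}
m_{\rho,a_1}=m_c\mp\frac{\bar c\,'(m_c)}{\bar\rho_c''(m_c)}\,\Q(r,h)+O(\xi^{-1/\nu}).
\label{mass}
\end{equation}
The same argument applies to the half-maximum points, if the slope there is nonzero, and hence to the widths.

At $m_q=0$, the $\rho$ mass therefore generically reaches $m_c$ with an infinite slope. The mean of the $\rho$ and $a_1$ masses has a finite slope, and so do the $\omega$ and $\phi$ masses. Critical fluctuations give such a peak neither a vanishing mass nor a divergent width. Whether a peak survives up to $T_c$ at all is a non-universal question, which (\ref{main}) leaves open.

\begin{center}
Table 2. Critical laws.

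\smallskip
\begin{tabular}{|l|c|c|}\hline
 & $m_q=0$, $T\uparrow T_c$ & $T=T_c$, $m_q\to0$\\ \hline\hline
$\bar\rho_V-\bar\rho_A$ and $m_{a_1}-m_\rho$ & $r^{0.887}$ & $m_q^{0.478}$\\ \hline
$(1,1)$ four-quark condensates & $r^{0.887}$ & $m_q^{0.478}$\\ \hline
singular part of $\bar\rho_V+\bar\rho_A$, $\bar\rho_\omega$, $\bar\rho_\phi$ & $r^{1.245}$ & $m_q^{0.670}$\\ \hline\hline
$\av{\bar qq}^2$ & $r^{0.775}$ & $m_q^{0.418}$\\ \hline
$f_s^2$ & $r^{0.748}$ & --\\ \hline
mean-field ansatz of \cite{H} & $r^{1/2}$ & --\\ \hline
\end{tabular}
\end{center}

\subsection{Factorization and dropping masses -- Can they hold near $T_c$? --}

The four-quark operator in the third sum rule is the sum of a singlet and a $(1,1)$ operator. It is known that the singlet need not vanish at $T_c$ \cite{Lee}, and that factorization fails at $O(T^2)$ \cite{El}. Theorem 2 shows that even the symmetry breaking part cannot factorize, with any constant coefficient:
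\begin{equation}
\frac{\av{{\cal O}_{(1,1)}}_T}{\av{\bar qq}_T^2}=O\big(r^{\nu(\Delta_2-2\Delta_1)}\big)=O(r^{0.112})\to0 .
\end{equation}

Next consider the parametrization of \cite{H}. With $s=\omega^2$, it is
\[
{\rm Im}\Pi^V=F\,\delta(s-m^2)+c_0\,\Theta(s-S_0),
\]
where $c_0$ is constant. A Landau term at $s=0$ does not contribute to (\ref{K}). Suppose that $m\to0$ at $T_c$, while $F$ and $S_0$ tend to finite positive values $F_c$ and $S_c$. Writing $p(s)=\tilde f(\omega)/\omega$, we have
\begin{equation}
\pi\big(I_V[f]-I_c[f]\big)=Fm^2p(m^2)-c_0\int_{S_c}^{S_0}ds\,s\,p(s).
\end{equation}
The functions $t$ and $\sin(\sqrt{S_c}\,t)$ are linearly independent. We can therefore choose one $f$ with $(p(0),p(S_c))=(1,0)$, and another with $(p(0),p(S_c))=(0,1)$. Theorem 2 then gives
\[
Fm^2+o(S_0-S_c)=O(r^{\beta_2}),\qquad (S_0-S_c)(1+o(1))+o(Fm^2)=O(r^{\beta_2}).
\]
Together these imply
\begin{equation}
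m=O(r^{\beta_2/2})=O(r^{0.443}).
\end{equation}
This excludes $m\propto f_s$, and it excludes $m\propto|\av{\bar qq}|^{k}$ for every $k<\Delta_2/(2\Delta_1)=1.14$. Within this parametrization, scaling laws of the Brown--Rho type \cite{BR} cannot hold up to $T_c$ at finite pole strength and threshold.

\subsection{Collapse of the Weinberg sum rule}

For $m_q=0$ and $T<T_c$, the first Weinberg sum rule \cite{KS} for currents at rest is
\begin{equation}
\frac2\pi\int_0^\infty\frac{d\omega}\omega\,[\rho_V(\omega)-\rho_A(\omega)]=f_s^2 .
\label{WSR}
\end{equation}
Indeed, the static transverse correlators differ by $f_s^2$ as ${\bf q}\to0$. Their difference obeys an unsubtracted dispersion relation, because there is no $(1,1)$ operator of dimension below 6. Any transverse weight that moves to $\omega=0$ in this limit is counted in the integral.

Unlike $I_J[f]$, the quantity $f_s^2$ is not the average of an operator of finite size. It obeys the Josephson law $f_s^2\propto r^\nu$ \cite{SS}.

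\medskip\noindent{\bf Theorem 3.} {\it Let $w(\omega)=\int dt\,g(t)\cos\omega t$, where $g$ is smooth, even and of compact support. For $m_q=0$ and $T\uparrow T_c$,
\begin{equation}
\frac{2}{\pi f_s^2}\int_0^\infty\frac{d\omega}\omega\,w(\omega)\,[\rho_V(\omega)-\rho_A(\omega)]=w(0)+O(r^{\beta_2-\nu}),
\label{T3}
\end{equation}
where $\beta_2-\nu=0.139$.}

\medskip
To see this, define
\begin{equation}
R(t)\equiv\int_0^tdt'\,[K_V(t')-K_A(t')]
=\frac2\pi\int_0^\infty\frac{d\omega}\omega\,(\rho_V-\rho_A)(1-\cos\omega t).
\label{R}
\end{equation}
By (\ref{WSR}), the left hand side of (\ref{T3}) is $w(0)-f_s^{-2}\int dt\,g(t)R(|t|)$. Exchanging the time integrations gives
\[
\int dt\,g(t)R(|t|)=I_V[f]-I_A[f],\qquad f(t)={\rm sgn}(t)\int_{|t|}^\infty dt'\,g(t').
\]
This $f$ has compact support, and it is smooth except for a jump at $t=0$. The jump is harmless in the $(1,1)$ channel. There the OPE of the two currents starts at dimension 6, so it is at most logarithmically singular. Hence $D[f]$ is still an operator of finite size, and (\ref{T2a}) makes its average $O(r^{\beta_2})$. Dividing by $f_s^2\propto r^\nu$ gives (\ref{T3}).

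The weight $w$ may be arbitrarily narrow. So $(\rho_V-\rho_A)/(\omega f_s^2)$ tends to $\pi\delta(\omega)$ on these test functions. In the vacuum, the sum rule is saturated by the $\rho$ and the $a_1$. Near $T_c$ they supply a vanishing fraction of it, and the pion is balanced by an excess of vector strength at $\omega\to0$. This excess is the soft part of the vector channel.

In particular, $\rho_V-\rho_A$ cannot be $f_s^2(T)$ times a fixed resonance shape. That form is what one gets by extrapolating the low $T$ theorem to $T_c$.

\section{Dynamical critical phenomena in $4-\epsilon$ dimensions}

Theorems 2 and 3 used no critical dynamics. We now test them by a direct real-time calculation, which also gives the shape of the soft excess.

\subsection{Static scaling function}

Take
\[
H=\int d^dx\,\Big[\tfrac12(\nabla\varphi)^2+\tfrac12a\varphi^2+\tfrac u{4!}(\varphi^2)^2-h\varphi_0\Big],\qquad d=4-\epsilon,
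\]
and write $\varphi=(M+\sigma,\vec\pi)$. At the fixed point, $uT/16\pi^2=\epsilon/4$. The mean-field masses obey $m_\sigma^2-m_\pi^2=uM^2/3$, so that
\begin{equation}
\frac{T}{16\pi^2}\,(m_\sigma^2-m_\pi^2)=\frac\epsilon{12}M^2 .
\label{fp}
\end{equation}
After minimal subtraction, a field of mass $m$ has mean square fluctuation $Tm^2(\ln m^2-1)/16\pi^2$. Therefore
\begin{equation}
\Q\propto\av{\varphi_0^2-\pi_1^2}
=M^2\Big\{1+\frac\epsilon{12}\Big[\frac{m_\sigma^2\ln m_\sigma^2-m_\pi^2\ln m_\pi^2}{m_\sigma^2-m_\pi^2}-1\Big]+O(\epsilon^2)\Big\}.
\label{Qeps}
\end{equation}
This interpolates between the two limits in (\ref{Qlim}). Since $\Delta_1=1-\epsilon/2$, the logarithm gives the known value $\Delta_2=2\Delta_1+\epsilon/6=2-5\epsilon/6$.

\subsection{Real-time function}

The critical dynamics is that of model G \cite{RW,SSS}. With charge densities $n_{AB}$ of susceptibility $\chi$, the equations are
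\begin{align}
\partial_t\varphi_A&=-\Gamma\frac{\delta H}{\delta\varphi_A}-\frac1\chi n_{AB}\varphi_B+\text{noise},\nonumber\\
\partial_tn_{AB}&=\nabla\cdot(\varphi_A\nabla\varphi_B-\varphi_B\nabla\varphi_A)+D_n\nabla^2n_{AB}+\text{noise}.
\end{align}
Put $\zeta=T/(8\pi^2\Gamma D_n\chi)$. At one loop, $\ln(D_n\chi)$ grows by $\zeta/2$ per unit logarithmic scale, and $\ln\Gamma$ grows by $3\zeta/(1+\Gamma/D_n)$. At the fixed point both rates equal $\epsilon/2$. This gives the known values $\zeta=\epsilon$, $\Gamma/D_n=5$ and $z=d/2$ \cite{SSS}.

Now set $h=0$ and $T<T_c$. To leading order $f_s^2=M^2$, and the pion velocity is given by $v^2=M^2/\chi$. With (\ref{fp}) we find $v^2=6\,\Gamma D_nm_\sigma^2$. Introduce
\[
x=k^2/m_\sigma^2,\qquad y=\Gamma m_\sigma^2t=\sqrt{5/6}\;v\,m_\sigma t .
\]
The linearized propagators are
\[
G_\sigma=\frac{T\,e^{-(x+1)y}}{k^2+m_\sigma^2},\qquad G_\pi=\frac{T\,P(x,y)}{k^2},
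\]
where the mixing of the pion with the axial charge gives
\begin{equation}
P=\left[\exp y\begin{pmatrix}-x&\sqrt{6x/5}\\-\sqrt{6x/5}&-x/5\end{pmatrix}\right]_{11}
=e^{-3xy/5}\Big(\cosh\Omega y-\frac{2x}{5\Omega}\sinh\Omega y\Big),
\label{P}
\end{equation}
with $\Omega^2=4x^2/25-6x/5$.

In the classical regime, $\frac2\pi\int_0^\infty d\omega\,\omega^{-1}\rho_J\cos\omega t$ is $1/T$ times the autocorrelation of the current. The term $M\nabla\vec\pi$ in the axial current drops out at ${\bf q}=0$, and the noise term is common to both channels. The remaining one-loop autocorrelations are $4\int_kk_1^2\,G_\pi^2$ for $V$ and $4\int_kk_1^2\,G_\pi G_\sigma$ for $A$. (The corresponding conductivities were calculated in mean field theory in \cite{GSTY}.)

In four dimensions, $4\int_kk_1^2\to\int dk^2\,k^4/16\pi^2$. Combining (\ref{WSR}), (\ref{R}) and (\ref{fp}), we obtain
\begin{equation}
\frac{R(t)}{f_s^2}=1-\frac\epsilon{12}W(y)+O(\epsilon^2),\qquad
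W(y)=\int_0^\infty dx\,P\Big[P-\frac{x}{x+1}e^{-(x+1)y}\Big].
\label{W}
\end{equation}
This universal function has no free parameter. It describes how the Weinberg sum rule is built up as lower frequencies are included.

\subsection{Comparison with Theorem 2}

A fixed time and $\xi\to\infty$ correspond to $y\to0$. Split $W$ as
\begin{equation}
W=\int_0^\infty dx\,P\,\big[P-e^{-(x+1)y}\big]+\int_0^\infty dx\,\frac{P\,e^{-(x+1)y}}{x+1}.
\end{equation}
The matrix exponential in (\ref{P}) has norm at most $e^{-xy/5}$. Expanding it to second order in the off-diagonal part, with remainder, gives
\[
|P-e^{-xy}|\le\tfrac35\,xy^2e^{-xy/5}.
\]
So the first integral is $O(1)$. In the second, $P$ may be replaced by $e^{-xy}$ at a cost $O(y)$, which leaves $e^yE_1(2y)=-\ln y+O(1)$. Thus $W=-\ln y+O(1)$.

Dynamic scaling exponentiates the logarithm. Using $f_s^2\propto\xi^{-(2-\epsilon)}$ and $y\propto t\,\xi^{-z}$, we get, with exponents correct to $O(\epsilon)$,
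\begin{equation}
R(t)\propto f_s^2\,y^{\epsilon/12}\propto t^{\epsilon/12}\,\xi^{-(2-5\epsilon/6)} .
\end{equation}
The power of $\xi$ is exactly $\Delta_2$, as Theorem 2 requires, although this exponent was not put in. The coefficient is nonzero and positive.

If the coefficient stays nonzero down to $d=3$, the same matching with $z=3/2$ gives $R\propto r^{\beta_2}\,t^{2(\Delta_2-1)/3}$. In frequency space, in units of $T_c$, this is
\begin{equation}
\rho_V-\rho_A\propto r^{0.887}\,\omega^{-0.124}\qquad(\xi^{-3/2}\ll\omega\ll1).
\end{equation}
Unlike Theorems 2 and 3, this last statement assumes dynamic scaling.

\section{Finite momentum and finite density}

Inserting $\cos{\bf q}\cdot({\bf x}-{\bf y})$ and a polarization projector in (\ref{X}) changes neither the size of the operator nor its chiral representation. Theorems 1 and 2 therefore hold at any fixed ${\bf q}$, for both polarizations.

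Baryon number commutes with the chiral group. So the two theorems also hold at nonzero baryon chemical potential. The first holds in any homogeneous broken phase with $T>0$ whose only massless static modes are the pions. The second holds along the whole $O(4)$ critical line, with $r$ the distance from the line.

At a critical end point with $m_q\ne0$, the fixed point is of Ising type and there is no chiral selection rule. The baryon density $n_B$ and all the $X_J$ then contain the Ising spin operator, of dimension $0.518$. The next operator has dimension $1.413$ \cite{Kos}. Writing (\ref{sum}) for both $X_J$ and $n_B$, and eliminating the spin operator, gives
\begin{equation}
\bar\rho_J(\omega)-\bar\rho_J^{\,c}(\omega)=\bar c_J(\omega)\,(n_B-n_B^c)+O(\xi^{-1.41}).
\end{equation}
At fixed invariant mass and resolution, the lepton pair spectrum thus has the same leading singularity as the baryon density.

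\section{Concluding remarks}

Causality turns the smeared spectral function into a condensate of finite size. Its singularities then follow from static symmetry arguments. This replaces the mean-field ansatz and the pole model of the Hagedorn regime by two mixing theorems, (\ref{T1}) below $T_c$ and (\ref{main}) at $T_c$. It also locates the soft part of the vector channel at $\omega\to0$.

The results have three limitations.

\noindent\ \ \ \ (i) They fix the dependence on $T$ and $m_q$. They do not give the functions $\bar\rho_c(\omega)$ and $\bar c(\omega)$, the sign of the $\rho$ mass shift, or the size of the shift in cold nuclei.

\noindent\ \ \ \ (ii) They are asymptotic. The width of the scaling region depends on the resolution and is not determined here. Physical quark masses round off the singularity as in (\ref{Qeps}).

\noindent\ \ \ \ (iii) The exponents $0.112$ and $0.139$ are small. Factorization and resonance saturation therefore fail slowly, and may remain fair approximations in practice.

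The cleanest test is on the lattice, where the scaling of the quark condensate is already being measured \cite{Gos}. The equal-time $V-A$ correlator at a fixed distance is the average of a $(1,1)$ operator of finite size. Theorem 2 predicts that at $T_c$ it vanishes as $m_q^{0.478}$, and that its ratio at two fixed distances becomes independent of $T$ and $m_q$.

\end{document}
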